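\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\trdeg}{\mathrm{trdeg}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}

\begin{document}

\title{Fields interpretable in pseudo real closed fields, pseudo $p$-adically closed fields and fields with several valuations}
\author{Claude}
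\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Our main theorem is a local-global principle for interpretable fields. Let $K$ be a bounded field of characteristic $0$ whose rational points simultaneously approximate, on every smooth variety, the points over finitely many real closed or henselian algebraic extensions $K_1,\ldots,K_n$. Then every infinite field interpretable in $K$ is definably isomorphic to a finite extension of $K$ or to a field interpretable in one of the $K_i$. We deduce that the only infinite fields interpretable in a bounded PRC or P$p$C field are its finite extensions. We also deduce that an algebraically closed field of characteristic $0$ with $n$ independent valuations interprets exactly $n+1$ infinite fields: itself and its residue fields.
\end{abstract}

\tableofcontents

\section{Introduction}

A field $F$ is \emph{interpretable} in a structure $M$ when its underlying set is the quotient of a definable set by a definable equivalence relation, and its two operations are definable. Listing the infinite fields interpretable in a given field is a classical problem of model theory. B. Poizat showed in \cite{Poi} that an algebraically closed field interprets only itself. Real closed fields were treated by M. Otero, Y. Peterzil and A. Pillay in \cite{OPP}, and pseudofinite fields by E. Hrushovski in \cite{Hru}. Pillay classified in \cite{Pil} the fields definable in $\mathbb{Q}_p$. His question about interpretable fields was answered by Y. Halevi, A. Hasson and Peterzil in \cite{HHP}. Hrushovski and S. Rideau-Kikuchi proved in \cite{HR} that an algebraically closed valued field interprets only itself and its residue field, and real closed valued fields were treated by Hasson and Peterzil in \cite{HP}.

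Each of these fields carries at most one topology. The standard examples with several independent topologies are the \emph{pseudo real closed} (PRC) fields of A. Prestel \cite{Pre}, the \emph{pseudo $p$-adically closed} (P$p$C) fields studied by D. Haran and M. Jarden \cite{HJ}, and the existentially closed fields with several orders and valuations of L. van den Dries \cite{Dri78}. S. Montenegro described the definable sets of bounded PRC and P$p$C fields and proved that these fields are NTP$_2$ \cite{Mon}. W. Johnson did the same for the fields of van den Dries \cite{Joh}. Montenegro and Rideau-Kikuchi brought these classes together under the name of pseudo $T$-closed fields \cite{MR2}.

Imaginaries have been classified in bounded PRC fields \cite{Mon2} and in bounded P$p$C fields \cite{MR1}. They were recently studied by B. Gonz\'alez Leandro in bounded pseudo algebraically closed (PAC) fields with independent valuations \cite{GL}. Montenegro, A. Onshuus and P. Simon analysed in \cite{MOS} the groups with f-generics definable in bounded PRC fields. To the best of our knowledge, the interpretable fields had not been determined for bounded P$p$C fields, nor for an algebraically closed field with two independent valuations. The proofs for one topology do not carry over. With several topologies a definable set is only dense in an open set, and a definable function need not be continuous on any open set.

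In Theorem \ref{main} we solve this problem in characteristic $0$. We consider a bounded field $K$ satisfying a local-global principle with respect to real closed or henselian fields $K_1,\ldots,K_n$ (Definition \ref{defpc}). We show that an infinite field interpretable in $K$ is either a finite extension of $K$ or a purely imaginary field of a single $K_i$. No assumption is made on the residue fields or value groups of the $K_i$. In Corollary \ref{PRC} we obtain that a bounded PRC or P$p$C field interprets only its finite extensions. In Corollary \ref{ACF} we obtain that an algebraically closed field with independent valuations interprets only itself and its residue fields. Boundedness cannot be omitted (Remark \ref{sharp}). We do not treat ground fields of positive characteristic, or several valuations which induce the same topology.

The proof separates two cases according to the dimension of the interpreted field $F$. In positive dimension we make $F$ act on a space of K\"ahler differentials. This is an algebraic substitute for the derivative of multiplication used in \cite{OPP} and \cite{HHP}. The computation is the usual coordinatization of a projective plane, applied to algebraic closures as by D. Evans and Hrushovski in \cite{EH}. In dimension zero we code the elements of $F$, up to finite ambiguity, by imaginaries of the fields $K_i$. A count of the sums $\sum_l y_ly'_{\pi(l)}$, for $\pi$ a permutation, then shows that only one $K_i$ contributes. For the related study of groups in orthogonal sorts see the paper \cite{BM} of A. Berarducci and M. Mamino.

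The sections are arranged in the following way. Section \ref{Prelim} collects the facts that we quote. In section \ref{Bounded} we prove a density theorem and an amalgamation theorem for definable sets. These are versions, for our class of fields, of Theorems 3.17 and 4.16 of \cite{Mon}; see also \cite{Joh} and \cite{MR2}. We include proofs because we need a particular form of the statements. In section \ref{Imag} we code the imaginaries of dimension zero. Section \ref{Fields} contains the proof of the main theorem, and section \ref{Appl} its applications.

\section{Preliminaries on pseudo closed fields}\label{Prelim}

\begin{para}\textbf{Notations and Conventions.}
Ground fields have characteristic $0$. Residue fields and interpreted fields may have any characteristic. We write $A^{alg}$ for the algebraic closure of a field $A$ and $\G(A)$ for its absolute Galois group. A field is \emph{bounded} if it has finitely many extensions of each degree.

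A \emph{variety over $A$} is a geometrically integral, locally closed subvariety $V$ of an affine space, defined over $A$. Its smooth locus is $V^{sm}$. A point $x$ of $V$ is \emph{generic} over a field $C\supseteq A$ if $\trdeg(C(x)/C)=\dim V$. The \emph{locus} of a tuple $x$ over $A$ is the smallest Zariski closed set over $A$ containing $x$. It is a variety when $A(x)/A$ is regular.

Definable sets may have parameters. A finite extension of a field $K$ is regarded as definable in $K$ by choosing a basis. The Zariski closure of a set definable over $C$ is defined over $\dcl(C)$, because in a monster model its field of definition is fixed by all automorphisms over $C$.
\end{para}

\subsection{Real closed and henselian fields}

A real closed field is considered as an ordered field. A \emph{henselian field} is a non-trivially valued henselian field of characteristic $0$, considered as a valued field. In both cases the topology has a definable basis.

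\begin{fact}\cite{Dri89}\label{vdD}
Let $L$ be a real closed or henselian field.
\begin{enumerate}
\item If a subfield $C$ contains an elementary substructure of $L$, then $\acl(C)=C^{alg}\cap L$.
\item Let $V$ be a smooth variety over $L$. A definable subset of $V(L)$ is Zariski dense in $V$ if and only if it has non-empty interior in $V(L)$.
\end{enumerate}
\end{fact}

Part (2) is usually stated for affine space. The general case follows by using an \'etale map from a Zariski open subset of $V$ to an affine space, which is a local homeomorphism on $L$-points.

\begin{lem}\label{generic}
Let $L$ and $C$ be as in Fact \ref{vdD}(1), and let $V$ be a variety over $C$.
\begin{enumerate}
\item Let $X\subseteq V(L)$ be definable over $C$, and let $x\in V(L)$ be generic over $C$. If $x$ is in the closure of $X$, then $x$ is in the interior of $X$.
\item A definable map from an open subset of $V^{sm}(L)$ to $L$ whose fibres are open has finite image.
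\end{enumerate}
\begin{proof}
(1) The sets $\cl(X)\setminus X$ and $X\setminus\mathrm{int}(X)$ have empty interior, so they are not Zariski dense in $V$. Their Zariski closures are defined over $C^{alg}$, so they do not contain $x$.

(2) Add the parameters of the map to $C$ and work in a monster model. If the image is infinite, it contains some $t$ transcendental over $C$. The fibre over $t$ contains a point $x$ generic over $C(t)$. Then $t\in\dcl(Cx)$ and $t\notin C(x)^{alg}$, which contradicts Fact \ref{vdD}(1).
\end{proof}
\end{lem}

\begin{fact}\label{local}
Let $F$ be an infinite field interpretable in $L$.
\begin{enumerate}
\item If $L$ is real closed or $p$-adically closed, then $F$ is definably isomorphic to a finite extension of $L$ (\cite{OPP} with elimination of imaginaries, and \cite{HHP}).
\item If $L$ is an algebraically closed non-trivially valued field, then $F$ is definably isomorphic to $L$ or to its residue field (\cite{HR}).
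\end{enumerate}
\end{fact}

\subsection{Pseudo closed fields}

\begin{defn}\label{defpc}
Let $n\geq 0$, and let $K_1,\ldots,K_n$ be algebraic extensions of a field $K$, each one real closed or henselian. We say that $K$ is \emph{pseudo closed}, with \emph{local closures} $K_1,\ldots,K_n$, if the following holds.
\begin{enumerate}
\item[(LG)] For every smooth variety $V$ over $K$ and all non-empty open sets $U_i\subseteq V(K_i)$, some point of $V(K)$ belongs to $U_i$ for all $i$.
\end{enumerate}
\end{defn}

For $n=0$ this says that $K$ is PAC. By (LG), $K$ is dense in each $K_i$. So every element of $K_i$ is definable in $K_i$ over $K$: it is the only root of its minimal polynomial in a small neighbourhood with parameters in $K$.

We consider $K$ in the language $\LL$ consisting of the language of rings, constants for the elements of $K$, and a predicate for $X\cap K^m$ whenever $X\subseteq K_i^m$ is definable in $K_i$.

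\begin{fact}\label{examples}
The following fields of characteristic $0$ are bounded and pseudo closed.
\begin{enumerate}
\item Bounded PRC fields, with their real closures as local closures (\cite[Proposition 1.4]{Jar}). The orders are finite in number and definable in the field (\cite[Remark 3.2 and Lemma 3.5]{Mon}).
\item Bounded P$p$C fields, with their $p$-adic closures as local closures (\cite[Lemma 3.6]{EJ}). The $p$-adic valuations are finite in number, and the sets of elements which are $m$-th powers in a given $p$-adic closure are definable in the field (\cite[Lemma 6.1]{Mon}).
\item Algebraically closed fields with pairwise independent non-trivial valuations $v_1,\ldots,v_n$, with $K_i=(K,v_i)$ (\cite[Section 4]{Joh}).
\item Existentially closed fields with finitely many orders, valuations and $p$-adic valuations, the last in the language of Macintyre (\cite{Dri78}, \cite{Joh}). Here each $K_i$ is real closed, algebraically closed or $p$-adically closed.
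\end{enumerate}
\end{fact}

In all four cases the local closures eliminate quantifiers. So the $\LL$-definable sets are those definable in the pure field in cases (1) and (2), and in the given language in cases (3) and (4).

\section{Bounded pseudo closed fields}\label{Bounded}

\begin{para}\textbf{Notation \& Setting.}\label{setting}
Until the end of section \ref{Fields}, $K$ is a bounded pseudo closed field with local closures $K_1,\ldots,K_n$. Let $(M,M_1,\ldots,M_n)$ be a monster elementary extension of the many-sorted structure $(K,K_1,\ldots,K_n)$ with the inclusions $K\to K_i$. It satisfies (LG), since smoothness and geometric integrality are definable conditions on the coefficients of the equations.

We regard $M$ as a monster model of the $\LL$-theory of $K$. The word ``definable'' and the symbols $\tp$, $\equiv$, $\acl$, $\dcl$ refer to $M^{eq}$, and the elements of $K$ are always allowed as parameters. A subset of $M_i^m$ is \emph{$i$-definable over $A\subseteq M$} if it is definable in $M_i$ over $A\cup K_i$. Its trace on $M^m$ is then definable over $A$. We write $\tp_i(a)$ for the type of $a$ in $M_i$ over $K_i$. It is determined by $\tp(a)$.

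A \emph{closed subfield} is a small field $A$ with $K\subseteq A\subseteq M$ which is relatively algebraically closed in $M$. Since $K$ is bounded, the restriction $\G(M)\to\G(K)$ is an isomorphism (\cite[Lemma 1.22]{Cha}). So a closed subfield $A$ satisfies $A^{alg}=AK^{alg}$ and $\G(A)\cong\G(K)$. Conversely, a small intermediate field $A$ with $A^{alg}=AK^{alg}$ is closed, because $M$ and $K^{alg}$ are linearly disjoint over $K$.

A \emph{local isomorphism} is a $K$-isomorphism $f:A\to A'$ of closed subfields such that $\tp_i(f(a))=\tp_i(a)$ for all $i$ and all finite tuples $a$ from $A$.
\end{para}

\begin{lem}\label{types}
Let $f:A\to A'$ be a local isomorphism.
\begin{enumerate}
\item Let $B\supseteq A$ and $C\supseteq A'$ be closed subfields. Then $f$ extends to a local isomorphism $B\to B'$, with $B'$ algebraically independent from $C$ over $A'$.
\item The map $f$ is elementary.
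\item $\acl(A)\cap M=A$.
\end{enumerate}
\begin{proof}
(1) Let $b$ be a finite tuple from $B$. Its locus $V$ over $A$ is a variety, since $B/A$ is regular. Let $V'$ be the image of $V$ under $f$, and let $Z$ be a proper Zariski closed subset of $V'$ defined over $C$. For each $i$ let $\varphi_i(x,a)$, with $a$ in $A$, be a formula over $K_i$ satisfied by $b$ in $M_i$.

By Lemma \ref{generic}(1), $\varphi_i(x,a)$ holds on a non-empty open subset of $V^{sm}(M_i)$. Since $f$ preserves $\tp_i$, the formula $\varphi_i(x,f(a))$ holds on a non-empty open subset of $V'^{sm}(M_i)$. By Fact \ref{vdD}(2) this subset is not contained in $Z$. So (LG), applied to $V'^{sm}\setminus Z$, gives a point of $V'(M)\setminus Z$ satisfying all the $\varphi_i(x,f(a))$.

By saturation, $f$ extends to an embedding of $B$ in $M$ which preserves each $\tp_i$, and whose image $B'$ is algebraically independent from $C$ over $A'$. The field $B'K^{alg}\cong B\otimes_KK^{alg}$ is algebraically closed, so $B'$ is closed.

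(2) Local isomorphisms preserve atomic formulas, and by (1) they form a back-and-forth system.

(3) By (1) and (2) applied to the identity of $A$, an element of $M\setminus A$ has conjugates over $A$ outside any given small set.
\end{proof}
\end{lem}

\subsection{Density theorem for bounded pseudo closed fields}

\begin{defn}
Let $A$ be a closed subfield. A \emph{basic set over $A$} is a non-empty set of the form
\[X=\pi\big(W(M)\cap U_1\cap\ldots\cap U_n\big)\subseteq M^m,\]
where $W$ is a smooth variety over $A$, $\pi:W\to\mathbb{A}^m$ is a morphism over $A$ with $\dim\pi(W)=\dim W$, and each $U_i\subseteq W(M_i)$ is open and $i$-definable over $A$. If $V$ is the Zariski closure of $\pi(W)$, the \emph{degree} of this presentation is $[A(W):A(V)]$.
\end{defn}

\begin{thm}\label{density}
Let $A$ be a closed subfield.
\begin{enumerate}
\item A basic set $X$ as above is Zariski dense in $V$. The closure of the diagonal image of $X$ in $M_1^m\times\ldots\times M_n^m$ is $\prod_i\cl(\pi(U_i))$.
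\item Every subset of $M^m$ definable over $A$ is a finite union of basic sets over $A$.
\end{enumerate}
\begin{proof}
(1) For the first assertion, apply (LG) to $W\setminus\pi^{-1}(Z)$, where $Z$ is a proper Zariski closed subset of $V$. For the second, apply (LG) to the sets $U_i\cap\pi^{-1}(O_i)$, where $O_i\subseteq M_i^m$ is an open set meeting $\pi(U_i)$.

(2) Let $X$ be definable over $A$, let $a\in X$, and let $B$ be the relative algebraic closure of $A(a)$ in $M$. Consider the basic sets obtained as follows. Take a finite tuple $b$ from $B$ extending $a$, a non-empty smooth Zariski open subset $W$ of its locus, defined over $A$, and open sets $U_i\subseteq W(M_i)$ which are $i$-definable over $A$ and contain $b$. Let $\pi$ be the projection which sends $b$ to $a$. These basic sets contain $a$, and the intersection of two of them contains a third.

Suppose that $a'$ lies in all of them. By Lemma \ref{generic}(1), every formula over $A$ satisfied by $b$ in $M_i$ holds on one of the sets $U_i$. So by saturation there is an $A$-embedding $B\to M$ which sends $a$ to $a'$ and preserves each $\tp_i$. As in the proof of Lemma \ref{types}(1), its image is closed. Hence $a'\equiv_Aa$ by Lemma \ref{types}(2), and so $a'\in X$.

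By compactness one of these basic sets is contained in $X$. By compactness again, finitely many basic sets cover $X$.
\end{proof}
\end{thm}

\begin{cor}\label{uniform}
Let $(X_t)$ be a definable family of subsets of $M^m$. There is $N$ such that, for all $t$, the Zariski closure of $X_t$ is the zero set of the polynomials of degree at most $N$ which vanish on $X_t$.
\begin{proof}
The statement that given formulas, with parameters $u$, present basic sets whose union is $X_t$ is first order in $(t,u)$. By Theorem \ref{density}(2) and compactness, finitely many lists of formulas suffice for all $t$. By Theorem \ref{density}(1), the Zariski closure of $X_t$ is then that of the union of the corresponding sets $\pi(W)$. These are constructible sets of bounded complexity, so their closures are defined by polynomials of bounded degree.
\end{proof}
\end{cor}

\subsection{Amalgamation theorem for basic sets}

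\begin{thm}\label{amalg}
Let $V$ be a variety over a closed subfield $A$. For $k<\omega$ let
\[X_k=\pi_k\big(W_k(M)\cap U_{k,1}\cap\ldots\cap U_{k,n}\big)\]
be a basic set over $A$, with Zariski closure $V$ and degree at most $N$. Suppose that for each $i$ there is a point $x_i\in V(M_i)$, generic over $A$, which lies in $\pi_k(U_{k,i})$ for all $k$. Then $X_k\cap X_l\neq\emptyset$ for some $k\neq l$.
\begin{proof}
Let $E=A(V)$ and $E'=EA^{alg}\subseteq E^{alg}$. Embed $E_k=A(W_k)$ in $E^{alg}$ over $E$, and let $w_k\in W_k(E_k)$ be the generic point. Let $P_k$ be the composite of $E'$ with the Galois closure of $E_k/E$. Then $P_k/E$ is Galois and $[P_k:E']\leq N!$.

Extend the isomorphism $E\to A(x_i)$ to an embedding $\iota_i:E^{alg}\to M_i^{alg}$. Choose $w_{k,i}\in U_{k,i}$ above $x_i$. It is a generic point of $W_k$ over $A$, so it equals $\iota_i(\varepsilon(w_k))$ for some $E$-embedding $\varepsilon:E_k\to E^{alg}$. As $E_k/A$ is regular, $E_k$ and $E'$ are linearly disjoint over $E$. Hence there is $h_{k,i}\in\G(E')$ with
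\[w_{k,i}=\iota_i(h_{k,i}(w_k)).\]

\begin{claim1}
After passing to an infinite set of indices, there is a field $P$ such that $P_k\cap P_l=P$ for all $k\neq l$.
\end{claim1}
\begin{proof}
Among the extensions of $E'$ which are contained in $P_k$ for infinitely many $k$, choose $P$ of maximal degree. Keep only the indices $k$ with $P\subseteq P_k$. Each $P_k$ has finitely many subfields properly containing $P$, and each of these lies in $P_l$ for only finitely many $l$. So the indices can be chosen one after another.
\end{proof}

The extension $P/E$ is Galois, and $P/E'$ is finite.

\begin{claim2}
$\Gal(P/E)$ has finitely many open subgroups of index at most $N$.
\end{claim2}
\begin{proof}
Choose an open subgroup $\Delta$ which meets the finite group $\Gal(P/E')$ trivially. It is isomorphic to an open subgroup of $\G(A)\cong\G(K)$, so it has finitely many open subgroups of each index. An open subgroup of $\Gal(P/E)$ of index at most $N$ therefore contains one of finitely many fixed open subgroups.
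\end{proof}

So we can choose $k\neq l$ such that $\G(E_k)$ and $\G(E_l)$ have the same image in $\Gal(P/E)$, and $h_{k,i}|_P=h_{l,i}|_P$ for all $i$. The group $\Gal(P_kP_l/E)$ is the fibre product of $\Gal(P_k/E)$ and $\Gal(P_l/E)$ over $\Gal(P/E)$. We use this twice.

First, let $\sigma\in\G(A)$. Lift it to $g\in\G(E_k)$, and choose $g'\in\G(E_l)$ with $g'|_P=g|_P$. Gluing $g|_{P_k}$ and $g'|_{P_l}$ gives an automorphism which fixes $E_kE_l$ and induces $\sigma$ on $A^{alg}$. Hence $E_kE_l/A$ is regular, and the locus $Z$ of $(w_k,w_l)$ over $A$ is a variety.

Second, for each $i$ there is $h_i\in\G(E)$ which agrees with $h_{k,i}$ on $P_k$ and with $h_{l,i}$ on $P_l$. So $(w_{k,i},w_{l,i})=\iota_i(h_i(w_k,w_l))$ is a generic point of $Z$ over $A$, and in particular a smooth point. It lies in $U_{k,i}\times U_{l,i}$.

By (LG), applied to $Z^{sm}\cap(W_k\times W_l)$, there is $(w,w')\in Z(M)\cap(W_k\times W_l)(M)$ which lies in $U_{k,i}\times U_{l,i}$ for all $i$. Then $\pi_k(w)=\pi_l(w')$ belongs to $X_k\cap X_l$.
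\end{proof}
\end{thm}

\section{Imaginaries in bounded pseudo closed fields}\label{Imag}

\subsection{The real part of an imaginary}

For $e\in M^{eq}$ put $R(e)=\acl(e)\cap M$. This is a closed subfield. It has finite transcendence degree over $K$ by Lemma \ref{types}(3). This degree is the dimension of an imaginary considered by J. Gagelman in \cite{Gag}.

\begin{lem}\label{realpart}
Let $e,e'\in M^{eq}$.
\begin{enumerate}
\item If $X\subseteq M^m$ is definable over $\acl(e)$, then the irreducible components of its Zariski closure are varieties over $R(e)$.
\item If $b$ is a finite tuple from $M$ and $C\supseteq R(e)$ is a small field, there is $b'\equiv_{\acl(e)}b$ which is algebraically independent from $C$ over $R(e)$.
\item $R(e,e')$ is algebraic over the composite $R(e)R(e')$.
\end{enumerate}
\begin{proof}
(1) The components are geometrically integral, since their $M$-points are Zariski dense. They are permuted by the automorphisms over $\acl(e)$, so their fields of definition lie in $R(e)$.

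(2) Let $V$ be the locus of $b$ over $R(e)$. By (1), a subset of $V(M)$ which is definable over $\acl(e)$ and contains $b$ is Zariski dense in $V$. By saturation, $\tp(b/\acl(e))$ has a realization generic in $V$ over $C$.

(3) Let $C=R(e,e')$ and $D=R(e)R(e')$. Take tuples $a,b$ from $M$ with $e\in\dcl(a)$ and $e'\in\dcl(b)$. By (2) we can assume that $a$ is algebraically independent from $C$ over $R(e)$, and then that $b$ is algebraically independent from $C(a)$ over $R(e')$. So $(a,b)$ is algebraically independent from $C$ over $D$. But $C$ is algebraic over $K(a,b)$ by Lemma \ref{types}(3). Hence $C$ is algebraic over $D$.
\end{proof}
\end{lem}

\subsection{Open sorts}

\begin{defn}\label{defopen}
An \emph{open sort at $i$} is a quotient $S=Y/{\approx}$, where $Y$ is a non-empty open subset of $W(M_i)$ for a smooth variety $W$ over $K$ with $W(K)\neq\emptyset$, and $\approx$ is an equivalence relation on $Y$ with open classes. Both $Y$ and $\approx$ must be $i$-definable over $K$. A subset of $S$ is \emph{$i$-definable} if its preimage in $Y$ is.
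\end{defn}

By (LG) every class meets $W(M)$. So we identify $S$ with the set $(Y\cap W(M))/{\approx}$, which is interpretable in $M$. In the same way $S$ has the same points in $K$ as in $K_i$. A finite product of open sorts at $i$ is an open sort at $i$, and so is a single point.

\begin{prop}\label{orth}
For each $i$ let $S_i$ be an open sort at $i$. Every subset $Z$ of $S_1\times\ldots\times S_n$ definable over a closed subfield $A$ is a finite union of products $Z_1\times\ldots\times Z_n$, where $Z_i\subseteq S_i$ is $i$-definable over $A$. In particular, a subset of $S_i$ definable over $A$ is $i$-definable over $A$.
\begin{proof}
Write $S_i=Y_i/{\approx_i}$ with $Y_i\subseteq W_i(M_i)$. By Theorem \ref{density}(2), the preimage of $Z$ in $\prod_i(Y_i\cap W_i(M))$ is a finite union of basic sets over $A$. Let $X=\pi(W(M)\cap\bigcap_iU_i)$ be one of them, and write $\pi=(\pi_1,\ldots,\pi_n)$. By Theorem \ref{density}(1), $\pi_i$ maps $W$ into the Zariski closure of $W_i$. So $U_i'=U_i\cap\pi_i^{-1}(Y_i)$ is open. Let $Z_i$ be the set of classes of the points of $\pi_i(U_i')$.

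The image of $X$ in $\prod_iS_i$ is contained in $\prod_iZ_i$. Conversely, let $s_i\in Z_i$ for each $i$. The sets $\{w\in U_i':\pi_i(w)\in s_i\}$ are open and non-empty, so by (LG) they have a common point in $W(M)$. Hence the image of $X$ is exactly $\prod_iZ_i$.
\end{proof}
\end{prop}

\begin{thm}\label{coding}
Let $e\in M^{eq}$ with $R(e)=K$. Then there are elements $s_1,\ldots,s_n$, with $s_i$ in an open sort at $i$, such that $\acl(e)=\acl(s_1,\ldots,s_n)$.
\begin{proof}
The element $e$ is a class of an equivalence relation on a subset of $M^m$, definable over $K$. Let $V$ be an irreducible component of the Zariski closure of this class. By Lemma \ref{realpart}(1), $V$ is a variety over $K$. For $e'\equiv e$ let $X_{e'}$ be the intersection of the class $e'$ with $V(M)$. These sets are Zariski dense in $V$ and pairwise disjoint.

Write $X_e$ as a union of basic sets $X^1(b),\ldots,X^r(b)$, where $b$ is a finite tuple from $M$ over which $e$ and all the presentations are defined. If $(b',e')\equiv(b,e)$, the same formulas present $X_{e'}$ as a union of basic sets $X^j(b')$ of the same degrees. By Theorem \ref{density}(1), the closure of $X_{e'}$ in $\prod_iM_i^m$ is
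\[C(b')=\bigcup_{j\leq r}\prod_{i\leq n}C_{j,i}(b'),\]
where $C_{j,i}(b')$ is the closure of the set $\pi(U_i)$ in the presentation of $X^j(b')$.

Call a non-empty product of subsets of the $M_i^m$ a \emph{box}. Let $\mathcal{B}_i(b')$ be the finite Boolean algebra generated by the $C_{j,i}(b')$. If a box is contained in $C(b')$, then so is the box obtained by replacing each side with the union of the atoms of $\mathcal{B}_i(b')$ which meet it. So $C(b')$ contains only finitely many maximal boxes, their sides lie in the $\mathcal{B}_i(b')$, and every box in $C(b')$ lies in one of them.

Choose $j_0$ such that $X^{j_0}(b)$ is Zariski dense in $V$. Choose a maximal box $\prod_iB_i(b)$ of $C(b)$ containing $\prod_iC_{j_0,i}(b)$. Each $B_i(b)$ is Zariski dense in $V$ and is a Boolean combination of the $C_{j,i}(b)$. The corresponding formula defines a set $B_i(y)$ for every value of $y$. If $b'\equiv b$, the same atoms are non-empty for $b$ and for $b'$. So $\prod_iB_i(b')$ is a maximal box of $C(b')$.

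Let $W$ be the smooth part of the locus of $b$ over $K$. For $y,y'\in W(M_i)$ put $y\approx_iy'$ if $B_i(y)=B_i(y')$. Let $t_i\in M^{eq}$ be the class of $b$ in $W(M)/{\approx_i}$.

\begin{claim1}
$t_i\in\acl(e)$, and $t_i$ is interdefinable with an element $s_i$ of an open sort at $i$.
\end{claim1}
\begin{proof}
If $b'\equiv_eb$, then $C(b')=C(b)$, so there are finitely many possibilities for $B_i(b')$. Hence $t_i\in\acl(e)$ and $R(t_i)=K$. By Lemma \ref{realpart}(1), the Zariski closure of the class $t_i$ is defined over $K$. It contains $b$, so it contains $W$. By Fact \ref{vdD}(2), the $\approx_i$-class of $b$ in $W(M_i)$ has non-empty interior.

Let $Y_i$ be the set of points of $W(M_i)$ which are interior to their own class. We have $W(K)\neq\emptyset$, because $b\in W(M)$. So $Y_i/{\approx_i}$ is an open sort at $i$. Take for $s_i$ the interior of the class of $b$.
\end{proof}

\begin{claim2}
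$e\in\acl(t_1,\ldots,t_n)$.
\end{claim2}
\begin{proof}
Otherwise there are conjugates $(b_k,e_k)$, $k<\omega$, of $(b,e)$ over $t_1,\ldots,t_n$ with the $e_k$ distinct. Then $B_i(b_k)=B_i(b)$ for all $i$ and $k$. Let $A$ be a closed subfield containing all the $b_k$. By saturation there is $x_i\in B_i(b)$ generic in $V$ over $A$.

Suppose that $n\geq1$. For each $k$ the point $(x_1,\ldots,x_n)$ lies in $C(b_k)$, so it lies in $\prod_iC_{j(k),i}(b_k)$ for some $j(k)$. The basic set $X^{j(k)}(b_k)$ then has Zariski closure $V$. By Lemma \ref{generic}(1), each $x_i$ lies in the set $\pi(U_i)$ of its presentation. If $n=0$, take $j(k)=j_0$.

In both cases Theorem \ref{amalg} shows that two of the sets $X^{j(k)}(b_k)\subseteq X_{e_k}$ meet. This is a contradiction.
\end{proof}

The theorem follows from the two claims.
\end{proof}
\end{thm}

\section{Interpretable fields}\label{Fields}

\begin{para}\textbf{Notation \& Setting.}
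Fix an infinite field $F(K)$ interpretable in $K$, and let $F$ be the field given by the same formulas in $M$. Each $e\in F$ is an equivalence class $X_e\subseteq M^m$. Take $N$ as in Corollary \ref{uniform} for the family $(X_e)$. Let $r(e)$ be the reduced row echelon matrix of the space of polynomials of degree at most $N$ vanishing on $X_e$, completed by zero rows to a fixed size. Then $r:F\to M^\ell$ is definable over $K$, for some $\ell$, and the Zariski closure of $X_e$ is defined over $K(r(e))$. The \emph{dimension} of $F$ is
\[d=\max_{e\in F}\ \trdeg(K(r(e))/K).\]
\end{para}

\begin{lem}\label{re}
For $e\in F$, the field $R(e)$ is algebraic over $K(r(e))$.
\begin{proof}
Let $\delta$ be the dimension of the Zariski closure of $X_e$. By saturation there is $b\in X_e$ with $\trdeg(R(e)(b)/R(e))=\delta$. As $R(e)$ is algebraic over $K(b)$, we have
\[\trdeg(R(e)/K)+\delta=\trdeg(K(b)/K)\leq\trdeg(K(r(e))/K)+\delta.\]
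Since $K(r(e))\subseteq R(e)$, the lemma follows.
\end{proof}
\end{lem}

\subsection{Fields of positive dimension}

In this subsection we assume that $d>0$. Let $C$ be a closed subfield. Call $c\in F$ a \emph{$C$-scalar} if $R(c)\subseteq C$. By Lemma \ref{realpart}(3), the $C$-scalars form a subfield of $F$, and this subfield contains $F(K)$. Call a tuple $(x_1,\ldots,x_k)$ from $F$ \emph{free over $C$} if
\[\trdeg\big(C(r(x_1),\ldots,r(x_k))/C\big)=kd.\]
Free tuples of every length exist, by Lemma \ref{realpart}(2).

For $e\in F$ let $\Omega(e)$ be the $M$-subspace of the module of differentials $\Omega_{M/C}$ spanned by the differentials of the coordinates of $r(e)$. Since the characteristic is $0$, the dimension of $\sum_j\Omega(e_j)$ is the transcendence degree of the $r(e_j)$ over $C$. In particular $\dim\Omega(e)\leq d$. Lemmas \ref{realpart}(3) and \ref{re} give the following rule.
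\begin{enumerate}
\item[$(*)$] If $e$ lies in the subfield of $F$ generated by $e_1,\ldots,e_k$ and the $C$-scalars, then $\Omega(e)\subseteq\sum_j\Omega(e_j)$.
\end{enumerate}

Let $(y,x)$ be free over $C$, and let $c$ be a $C$-scalar. By $(*)$ we have $\Omega(y+cx)+\Omega(x)=\Omega(y)\oplus\Omega(x)$. Counting dimensions, there is a unique linear map $\lambda_{yx}(c):\Omega(y)\to\Omega(x)$ such that
\[\Omega(y+cx)=\{\omega+\lambda_{yx}(c)\omega:\omega\in\Omega(y)\}.\]
We have $\lambda_{yx}(0)=0$. The map $\lambda_{yx}(1)$ is onto, hence invertible, because $\Omega(x)\subseteq\Omega(y+x)+\Omega(y)$. Put
\[\rho_{yx}(c)=\lambda_{yx}(1)^{-1}\lambda_{yx}(c)\in\End_M(\Omega(y)).\]

\begin{lem}\label{ring}
Let $(z,y,x)$ be free over $C$.
\begin{enumerate}
\item $\rho_{zx}$ is a ring homomorphism from the field of $C$-scalars to $\End_M(\Omega(z))$.
\item For every $C$-scalar $c$, we have $\rho_{zy}(c)=\rho_{zx}(c)$, and $\rho_{yx}(c)$ has the same trace.
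\end{enumerate}
\begin{proof}
Let $a,b,c$ be $C$-scalars and let $u=z+ay+(b+ac)x$. By $(*)$, $\Omega(u)$ is a complement of $\Omega(y)\oplus\Omega(x)$ in $\Omega(z)\oplus\Omega(y)\oplus\Omega(x)$. So for $\omega\in\Omega(z)$ there are unique $\eta\in\Omega(y)$ and $\xi\in\Omega(x)$ with $\omega+\eta+\xi\in\Omega(u)$. We apply $(*)$ to three ways of writing $u$:
\begin{align*}
u&=(z+ay)+(b+ac)x &&\text{gives}&\eta&=\lambda_{zy}(a)\omega,\\
u&=(z+(b+ac)x)+ay &&\text{gives}&\xi&=\lambda_{zx}(b+ac)\omega,\\
u&=(z+bx)+a(y+cx) &&\text{gives}&\xi&=\lambda_{zx}(b)\omega+\lambda_{yx}(c)\eta.
\end{align*}
Hence $\lambda_{zx}(b+ac)=\lambda_{zx}(b)+\lambda_{yx}(c)\lambda_{zy}(a)$. Taking $b=0$, we get
\begin{equation}\label{mult}
\lambda_{zx}(ac)=\lambda_{yx}(c)\lambda_{zy}(a).
\end{equation}
These two identities with $a=1$ show that $\lambda_{zx}$, and so $\rho_{zx}$, is additive.

By (\ref{mult}) we have $\lambda_{zx}(ac)=\lambda_{yx}(c)\lambda_{zy}(1)\rho_{zy}(a)=\lambda_{zx}(c)\rho_{zy}(a)$. Therefore $\rho_{zx}(ac)=\rho_{zx}(c)\rho_{zy}(a)$. For $c=1$ this says that $\rho_{zx}=\rho_{zy}$, and it follows that $\rho_{zx}$ is multiplicative. Finally, (\ref{mult}) with $a=1$ gives $\rho_{zx}(c)=\lambda_{zy}(1)^{-1}\rho_{yx}(c)\lambda_{zy}(1)$.
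\end{proof}
\end{lem}

\begin{lem}\label{trace}
For $c\in F$, the element $\tau(c)=\tr\,\rho_{yx}(c)\in M$ does not depend on the closed subfield $C\supseteq R(c)$ or on the pair $(y,x)$ free over $C$. The map $\tau:F\to M$ is definable over $K$.
\begin{proof}
A pair which is free over $C$ is free over $R(c)$. The natural map $\Omega_{M/R(c)}\to\Omega_{M/C}$ then identifies the spaces $\Omega(y)$, $\Omega(x)$, $\Omega(y+x)$, $\Omega(y+cx)$ formed over the two fields. So we can take $C=R(c)$. Given two free pairs, choose a pair $(y'',x'')$ free over a closed subfield containing $C$ and their images under $r$. For each of the two pairs $(y,x)$, Lemma \ref{ring}(2) gives
\[\tr\,\rho_{yx}(c)=\tr\,\rho_{yx''}(c)=\tr\,\rho_{y''x''}(c).\]
This proves the first assertion.

Let $P$ be the set of triples $(c,y,x)$ with $(y,x)$ free over $R(c)$. It is type-definable over $K$, since it is given by the condition that $(r(y),r(x))$ has transcendence degree at least $2d$ over $K(r(c))$. For any triple put
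\[v(c,y,x)=\big(r(y),r(x),r(y+x),r(y+cx)\big)\in M^{4\ell}.\]
Fix $(c,y,x)\in P$. Choose $f_1,\ldots,f_s\in K[T,Z]$ such that the $f_j(r(c),Z)$ generate the ideal of $v(c,y,x)$ over $K(r(c))$. The Jacobian matrix $(\partial f_j/\partial Z_k)$ has rank $4\ell-2d$ at $(r(c),v(c,y,x))$.

Let $Q$ be the set of triples $(c',y',x')$ such that the $f_j$ vanish at $(r(c'),v(c',y',x'))$ and the Jacobian matrix $J'$ at this point has rank at least $4\ell-2d$. It is definable over $K$ and contains $(c,y,x)$. For $(c',y',x')\in P\cap Q$, the rows of $J'$ are linear relations among the differentials in $\Omega_{M/R(c')}$ of the coordinates of $v(c',y',x')$. These differentials span a space of dimension $2d$, so the rows generate all the relations. Hence $\Omega(y')\oplus\Omega(x')$ is identified with the quotient of $M^{4\ell}$ by the row space of $J'$, and $\tau(c')$ is computed from $J'$ by linear algebra. So on $P\cap Q$ the function $(c',y',x')\mapsto\tau(c')$ agrees with a function definable over $K$.

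By compactness there is one function $g$, definable over $K$, with $g(c,y,x)=\tau(c)$ on all of $P$. As $P$ projects onto $F$, both the graph of $\tau$ and its complement in $F\times M$ are type-definable over $K$. So the graph is definable over $K$.
\end{proof}
\end{lem}

For pure fields, results close to the next lemma appear in \cite{JK}.

\begin{lem}\label{subfield}
Let $K'/K$ be a finite extension, and let $F'$ be an infinite subfield of $K'$ which is definable in $K$. Then $K\subseteq F'$.
\begin{proof}
Let $u_1,\ldots,u_k\in K'$ be linearly independent over $F'$. They remain so over $F'(M)$. We identify $MK'$ with $M^{[K':K]}$. Choose $c_1,\ldots,c_k\in F'(M)$ with $c_j\notin\acl(c_1,\ldots,c_{j-1})$. All the $c_j$ are definable over $\sum_jc_ju_j$. By Lemma \ref{types}(3), the coordinates of this sum have transcendence degree at least $k$ over $K$. So $k\leq[K':K]$, and $K'/F'$ is finite.

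Let $K''$ be the normal closure of $K'/F'$, and let $\sigma:K'\to K''$ be an $F'$-embedding. It is $F'$-linear, hence definable, so it extends to $MK'$. By Lemma \ref{types}(3), for every $x\in M$ the pair $(x,\sigma(x))$ is a zero of a non-zero polynomial over $K''$. By compactness one polynomial works for all $x$. So the Zariski closure of $\{(x,\sigma(x)):x\in K\}$ is a proper algebraic subgroup of $\mathbb{G}_a^2$. In characteristic $0$ it is a linear subspace, and it contains $(1,1)$, so it is the diagonal. Thus every such $\sigma$ fixes $K$ pointwise, which means that $K\subseteq F'$.
\end{proof}
\end{lem}

\begin{thm}\label{posdim}
If $d>0$, then $F(K)$ is definably isomorphic to a finite extension of $K$.
\begin{proof}
Take $C=K$. By Lemma \ref{ring}, the field $F(K)$ acts on an $M$-vector space of dimension $d$, with trace $\tau$. The operators commute, so they can be put in triangular form simultaneously over $M^{alg}$. The diagonal entries are ring homomorphisms. So there are distinct embeddings $\psi_1,\ldots,\psi_k:F(K)\to M^{alg}$ and integers $m_j\geq1$ with $\tau=\sum_jm_j\psi_j$ on $F(K)$. In particular $F(K)$ has characteristic $0$.

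A $\mathbb{Q}$-vector space is not a finite union of proper subspaces. So there is $c_0\in F(K)$ such that the elements $\alpha_j=\psi_j(c_0)$ are distinct. By Lemma \ref{trace}, $\tau$ maps $F(K)$ into $K$. Hence all the power sums $\sum_jm_j\alpha_j^l$ lie in $K$, and $K'=K(\alpha_1,\ldots,\alpha_k)$ is finite over $K$. For $c\in F(K)$ we have
\[\tau(c_0^lc)=\sum_jm_j\alpha_j^l\,\psi_j(c)\qquad(0\leq l<k).\]
Inverting the Vandermonde matrix gives $\mu_l\in K'$, independent of $c$, with $\psi_1(c)=\sum_{l<k}\mu_l\tau(c_0^lc)$. So $\psi_1$ is a definable embedding of $F(K)$ in $K'$. By Lemma \ref{subfield} its image contains $K$.
\end{proof}
\end{thm}

\subsection{Fields of dimension zero}

In this subsection we assume that $d=0$. By Lemma \ref{re}, $R(e)=K$ for all $e\in F$. By Theorem \ref{coding}, each $e$ is interalgebraic with a tuple from open sorts, and by compactness finitely many sorts and formulas suffice for all $e$. Let $S_i$ be the product of the sorts at $i$ which occur. Each factor has a point over $K$, so each factor embeds definably in $S_i$. Put $S=S_1\times\ldots\times S_n$. We obtain an integer $N_0$ and a set
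\[\Gamma\subseteq F\times S,\]
definable over $K$, which projects onto $F$, and whose fibres over $F$ and over $S$ have at most $N_0$ elements. Since $F$ is infinite, $n\geq1$.

\begin{lem}\label{Phi}
There are an integer $N_1$ and, for each $h\leq n$, a map $\Phi_h$ from $S_h^2$ to the subsets of $S_h$ of size at most $N_1$, with the following property. If $(e,s)$, $(e',s')$, $(e'',s'')$ lie in $\Gamma$ and $e''\in\{e+e',ee'\}$, then $s''_h\in\Phi_h(s_h,s'_h)$.
\begin{proof}
Let $Z\subseteq S^3=\prod_hS_h^3$ be the set of triples $(s,s',s'')$ which arise in this way. Above each $(s,s')$ it has at most $2N_0^3$ points. By Proposition \ref{orth}, $Z$ is a finite union of non-empty products $\prod_hZ_h^k$, with $Z_h^k\subseteq S_h^3$. Fixing a point in each of the other factors, we see that $Z_h^k$ has at most $2N_0^3$ points above each $(s_h,s_h')$. Let $\Phi_h(s_h,s_h')$ be the union over $k$ of these fibres.
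\end{proof}
\end{lem}

\begin{prop}\label{oneplace}
There is only one $i$ for which $\Gamma$ has infinite image in $S_i$.
\begin{proof}
Suppose that the images in $S_i$ and $S_j$ are both infinite, with $i\neq j$. By Proposition \ref{orth}, the image of $\Gamma$ in $S$ is a finite union of products. So it contains an infinite set of points which differ only in the coordinate $i$, and an infinite set of points which differ only in the coordinate $j$. As the fibres of $\Gamma$ are finite, we can choose disjoint infinite sets $Y,Y'\subseteq F$ and a map $\kappa=(\kappa_1,\ldots,\kappa_n):F\to S$, not necessarily definable, such that:
\begin{enumerate}
\item $(e,\kappa(e))\in\Gamma$ for all $e\in F$,
\item $\kappa_h$ is constant on $Y$ for all $h\neq i$,
\item $\kappa_h$ is constant on $Y'$ for all $h\neq j$.
\end{enumerate}

Fix $k\geq1$. The polynomials $\sum_{l\leq k}T_lT'_{\pi(l)}$, for $\pi$ a permutation of $\{1,\ldots,k\}$, are distinct. Since $Y$ and $Y'$ are infinite, there are $y_1,\ldots,y_k\in Y$ and $y'_1,\ldots,y'_k\in Y'$ such that the $k!$ elements
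\[e_\pi=\sum_{l\leq k}y_l\,y'_{\pi(l)}\]
are distinct.

\begin{claim1}
For each $h$, $\kappa_h(e_\pi)$ takes at most $N_1^{2k}$ values as $\pi$ varies.
\end{claim1}
\begin{proof}
Suppose first that $h\neq j$. By (3) and Lemma \ref{Phi}, $\kappa_h(y_ly'_{\pi(l)})$ lies in a set of size at most $N_1$ which depends only on $l$. Add the terms in the order $l=1,\ldots,k$. By Lemma \ref{Phi}, each new term multiplies by at most $N_1^2$ the number of possible values of $\kappa_h$ on the partial sum.

If $h=j$, write $e_\pi=\sum_ly_{\pi^{-1}(l)}\,y'_l$ and argue in the same way, using (2).
\end{proof}

Each value of $\kappa$ is taken at most $N_0$ times. So $k!\leq N_0N_1^{2kn}$ for all $k$, which is false for large $k$.
\end{proof}
\end{prop}

\begin{thm}\label{zerodim}
If $d=0$, there is $i$ such that $F$ is isomorphic, definably over $K$, to an open sort at $i$ with field operations $i$-definable over $K$.
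\begin{proof}
Let $i$ be given by Proposition \ref{oneplace}. For $s\in S_i$ let $F_s$ be the set of $e\in F$ such that $(e,s')\in\Gamma$ for some $s'$ with $s_i'=s$. The sets $F_s$ cover $F$, and their sizes are bounded by some $N_2$.

Let $F_0$ be the subfield of $F$ generated by the coefficients of the polynomials $\prod_{e\in F_s}(T-e)$, for $s\in S_i$. Every element of $F$ has degree at most $N_2$ over $F_0$. By the primitive element theorem, the separable closure of $F_0$ in $F$ is $F_0(\theta)$ for some $\theta$. Let $q=1$ if $F$ has characteristic $0$. Otherwise let $q\geq N_2$ be a power of the characteristic. Then $e^q\in F_0(\theta)$ for all $e\in F$.

Let $D_0$ consist of $0$, $1$, $\theta$ and the coefficients above. Let $D_{k+1}$ be the set of sums, differences, products and quotients of two elements of $D_k$. The $D_k$ form an increasing chain with union $F_0(\theta)$. Since $S_i$ is infinite, we can make definitions by cases using parameters, and so each $D_k$ is the image of a definable map on a power of $S_i$. By saturation there is $k$ such that $e^q\in D_k$ for all $e\in F$. As $e\mapsto e^q$ is injective, there is a definable surjection $g:S_i^t\to F$ for some $t$. Since $K\prec M$, we can take $g$ definable over $K$.

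The relations $g(u)=g(v)$, $g(u)+g(v)=g(w)$ and $g(u)g(v)=g(w)$ are subsets of powers of $S_i$ definable over $K$. By Proposition \ref{orth} they are $i$-definable over $K$. The quotient of $S_i^t$ by the first one is an open sort at $i$. The other two define field operations on it, and $g$ induces the required isomorphism.
\end{proof}
\end{thm}

\subsection{The local-global principle}

\begin{thm}\label{main}
Let $K$ be a bounded pseudo closed field of characteristic $0$, with local closures $K_1,\ldots,K_n$. Every infinite field interpretable in $K$ is definably isomorphic to one of the following:
\begin{enumerate}
\item a finite extension of $K$;
\item a field interpretable in one of the $K_i$, whose underlying set is an open sort at $i$.
\end{enumerate}
\begin{proof}
If the field has positive dimension, apply Theorem \ref{posdim}. Otherwise apply Theorem \ref{zerodim} and restrict to the elementary substructure $(K,K_1,\ldots,K_n)$.
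\end{proof}
\end{thm}

\section{PRC fields, P$p$C fields and fields with several valuations}\label{Appl}

\begin{thm}\label{classical}
Let $K$ be a bounded pseudo closed field of characteristic $0$. Suppose that each local closure is a real closed field, a $p$-adically closed field for some $p$, or an algebraically closed valued field. Then every infinite field interpretable in $K$ is definably isomorphic to a finite extension of $K$, or to the residue field of $K$ at one of the algebraically closed local closures.
\begin{proof}
By Theorem \ref{main} it is enough to consider a field $F=Y/{\approx}$, interpretable in $K_i$, whose underlying set is an open sort. If $F$ were definably isomorphic in $K_i$ to a finite extension of $K_i$, some coordinate of the isomorphism would give a definable map $Y\to K_i$ with open fibres and infinite image. This contradicts Lemma \ref{generic}(2).

So by Fact \ref{local}, $K_i$ is an algebraically closed valued field, and $F$ is definably isomorphic in $K_i$ to its residue field. Since $K$ is dense in $K_i$, this is also the residue field of $K$. The isomorphism is given by a definable subset of $Y\times K_i$, and the trace of this subset on $K$ is $\LL$-definable.
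\end{proof}
\end{thm}

By Fact \ref{examples}(4), Theorem \ref{classical} applies to the existentially closed fields of van den Dries in characteristic $0$. The other examples give the following statements.

\begin{cor}\label{PRC}
Let $K$ be a bounded PRC field or a bounded P$p$C field, in the language of rings. Every infinite field interpretable in $K$ is definably isomorphic to a finite extension of $K$. In particular, if $K$ is neither algebraically closed nor real closed, it interprets no algebraically closed field and no real closed field.
\begin{proof}
The first assertion follows from Theorem \ref{classical} and Fact \ref{examples}(1) and (2). The second follows from the first by the Artin--Schreier theorem.
\end{proof}
\end{cor}

\begin{cor}\label{ACF}
Let $K$ be an algebraically closed field of characteristic $0$ with pairwise independent non-trivial valuations $v_1,\ldots,v_n$, and residue fields $k_1,\ldots,k_n$ of any characteristics. Every infinite field interpretable in $(K,v_1,\ldots,v_n)$ is definably isomorphic to exactly one of $K,k_1,\ldots,k_n$.
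\begin{proof}
Existence follows from Theorem \ref{classical} and Fact \ref{examples}(3). Each $k_i$ is an infinite open sort at $i$. For $i\neq j$, the graph of a definable bijection $k_i\to k_j$ would be a finite union of products by Proposition \ref{orth}, which is impossible.

A definable bijection $k_i\to K$ would give a definable map from the valuation ring of $v_i$ onto $K$ with infinite fibres. In $M$, take a value $t$ transcendental over $K$, and a point $x$ of its fibre transcendental over $K(t)$. Then $t\in\dcl(x)$ and $t\notin K(x)^{alg}$, which contradicts Lemma \ref{types}(3).
\end{proof}
\end{cor}

\begin{rem}\label{sharp}
Theorem \ref{main} fails for unbounded fields, already when $n=0$. G. Cherlin, van den Dries and A. Macintyre showed that every graph is interpretable in some PAC field of characteristic $0$; see \cite[Chapter 28]{FJ}. Every field is interpretable in a graph. So there are PAC fields of characteristic $0$ which interpret an infinite field of positive characteristic.
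\end{rem}

\end{document}
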